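# A short proof of subexponential growth for groups with finitely many incompressible elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuang showed that a group of bounded type described by a stationary automaton has growth at most $\exp(R^\alpha)$, for some $\alpha<1$, if it has finitely many incompressible elements. We give a short, self-contained proof. We sort the excursions of a word between boundary points by height, and show by a bounded-to-one map that the number of high excursions decays geometrically. The proof uses no minimality, no simplicity of the Bratteli diagram, and no metric property of the orbital graphs.

## 1. Introduction

Groups of bounded type act on path spaces of Bratteli diagrams and generalize the groups generated by bounded automata. They need not preserve a rooted tree, so the usual length-reduction argument does not apply to them. Kuang bounded their growth under a combinatorial condition on words. The purpose of this note is to give a simpler proof of that result, which reads as follows ([Ku, Theorem 4.1]).

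**Theorem 1.1.** *Suppose that a group $G$ of bounded type, described by a stationary automaton, acts minimally on the path space of a simple stationary Bratteli diagram. If there are only finitely many incompressible elements, then $\gamma_G(R)\preccurlyeq\exp(R^\alpha)$ for some $\alpha\in(0,1)$.*

We obtain it as a special case of Theorem 4.1, which has fewer hypotheses. We follow two conventions of [Ku]: the letters used to define incompressibility are the states of the automaton, and a return word has at least one letter between its two boundary letters. Section 5 shows that the statement would be false without either of them.

The first groups of intermediate growth are due to Grigorchuk [Gr]. For groups acting on trees, elements that admit no length reduction were used to estimate growth by Bux and Pérez [BuP], Bartholdi and Pochon [BP], and Francoeur [Fr]. Bartholdi and Erschler [BE] counted the trajectories that pass through a singular point (inverted orbits). Nekrashevych [Ne] constructed simple groups of intermediate growth. Bartholdi, Nekrashevych and Zheng [BNZ] bounded their growth by $\exp(R^\alpha)$ using portraits and traverses.

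The proof in [Ku] extends the method of [BNZ]. It needs contraction, polynomial growth of orbital graphs, linear repetitivity, and a comparison of portrait norms with generating functions of traverses. It then constructs an injective "last-moment map" on traverses and shows, in two cases, that this map is far from surjective.

We keep three ideas from these papers. From [BNZ] we take the description of an element by a portrait, and the balancing of two bounds for its size. From [Ku] we take the observation that a return found in an induced word can be realized in another copy of the tiles. The tools listed in the previous paragraph are not needed.

### 1.1. Sketch of the method

Fix a word of length $R$. An *excursion* is a part of one of its trajectories between two consecutive boundary edges of infinite tiles. Its *height* is the first level at which its inner edges all lie in a finite tile. There are $O(R)$ excursions, and the set of excursions does not depend on a level, so we never have to compare traverses of different tiles.

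For a fixed $k$, an excursion of height greater than $n+k$ induces on level $n$ a word containing a return. The first such return gives an excursion of height in $(n,n+k]$, and this assignment is bounded-to-one. Hence only $O(R\lambda^{-n})$ excursions are higher than $n$, for some $\lambda>1$.

The same construction bounds the number of paths of length $n$ below which the word is still compressible. These paths carry a portrait of the group element, and counting portraits gives the theorem.

### 1.2. Organization of the paper

Section 2 fixes the notation for diagrams and automata. Section 3 defines excursions and incompressible elements and proves two elementary lemmas. Section 4 proves the main theorem. Section 5, which is not used in the proof, discusses the hypotheses on some Grigorchuk groups.

## 2. Preliminaries

Actions are on the right, and paths are read from left to right. For a group $G$ with a finite symmetric generating set $S$, let $\gamma_G(R)$ be the number of elements of length at most $R$. We write $f_1\preccurlyeq f_2$ if $f_1(R)\le f_2(CR)$ for some $C$ and all $R\ge1$.

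### 2.1. Stationary diagrams and automata

A *stationary Bratteli diagram* $\mathsf B=(V,E,\mathbf s,\mathbf r)$ consists of finite sets $V,E$ and surjections $\mathbf s,\mathbf r\colon E\to V$. A *path* is a sequence of edges $e_1e_2\ldots$ with $\mathbf r(e_i)=\mathbf s(e_{i+1})$. Let $\Omega$ be the space of infinite paths, and $\Omega_v$ the set of those starting at $v$. A *cylinder of length $n$* is the set of infinite paths with $n$ prescribed first edges.

**Definition 2.1.** A *stationary automaton* $\mathcal A$ over $\mathsf B$ is a finite set $Q$ of *states* with a set of *transitions* $F\xrightarrow{e|e'}F'$, where $F,F'\in Q$ and $e,e'\in E$. A *run* from $F$ is an infinite sequence of consecutive transitions starting at $F$. Its first labels form its *input*, and its second labels form its *output*. We require the following.

1. For each $F\in Q$ there are $v,v'\in V$ such that all runs from $F$ have input in $\Omega_v$ and output in $\Omega_{v'}$.
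2. There is at most one run from $F$ with a given input $x$. If it exists, its output is denoted $x\cdot F$. Thus $F$ defines a partial map of $\Omega$.
3. For each $v\in V$ there is a *trivial state* $1_v$, whose outgoing transitions are $1_v\xrightarrow{e|e}1_{\mathbf r(e)}$ for $\mathbf s(e)=v$.

### 2.2. Groups described by an automaton

**Definition 2.2.** Let $G$ be generated by a finite symmetric set $S$ of homeomorphisms of $\Omega$. We say that $G$ is *described by* $\mathcal A$ if, for some $n_0\ge1$, each $s\in S$ agrees on each cylinder of length $n_0$ with a state of $\mathcal A$.

We fix $n_0$, and we fix one such state for each generator and each cylinder of length $n_0$.

**Remark 2.3.** In [Ku, §§2.2, 3.2] the automaton is built from a tile inflation. Its nontrivial states are the boundary connections of the tiles. In the stationary case the states and transitions are the same on every level, and the labels are identified with the states. This is an automaton as in Definition 2.1.

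The generators of the group are either these labels or homeomorphisms obtained by merging labels and extending by the identity [Ku, §§3.1, 5.3]. Since labels have clopen domains, Definition 2.2 covers both cases.

## 3. Bounded type

Throughout Sections 3 and 4, $G=\langle S\rangle$ is described by a stationary automaton $\mathcal A$.

### 3.1. Excursions

A *step* is a pair $(x,F)$ with $F\in Q$ and $x\in\operatorname{Dom}F$, or a pair $(x,s)$ with $s\in S$ and $x\in\Omega$. It goes from $x$ to the image of $x$. Every step has a run with input $x$. For $(x,s)$, this is the run from the state fixed for $s$ on the cylinder of $x$.

**Definition 3.1.** The *depth* of a step is the number of transitions its run makes before it reaches a trivial state. A step of infinite depth is a *boundary step*. Let $\Sigma$ be the set of endpoints of boundary steps.

In the language of tiles, a step has depth at most $n$ when it lies inside a tile of level $n$, and $\Sigma$ is the set of boundary points of infinite tiles. Finiteness of $\Sigma$ is part of the definition of bounded type [Ku, §3.1]. It is the only part that we use.

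A *trajectory* of a word $u_1\ldots u_m$, over $Q$ or over $S$, is a sequence $x_0,\ldots,x_m$ with $x_t=x_{t-1}\cdot u_t$.

**Definition 3.2.** An *excursion* is a trajectory with at least two steps, whose first and last steps are boundary steps and whose other steps have finite depth. These other steps are called *inner*, and their letters form the *inner word*. The *height* of the excursion is the largest depth of an inner step, or $0$ if there is none.

### 3.2. Incompressible elements

**Definition 3.3.** A word over $Q$ is a *return word* if one of its trajectories is an excursion of positive height. A word is *return-free* if none of its subwords is a return word. An *incompressible element* is a nonempty partial map that is the product of a nonempty return-free word over $Q$. Let $\mathcal I$ be the set of incompressible elements.

**Remark 3.4.** In [Ku, §3.6] the letters are the nontrivial states. A return word there enters a boundary point by a boundary edge, follows a closed path in the infinite tile, and leaves by a boundary edge. The closed path is nonempty (compare the last remark of [Ku, §4]). Steps of nontrivial states have positive depth, so every such word is a return word in our sense.

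By condition 1 of Definition 2.1, deleting the trivial letters from a return-free word with nonempty domain leaves a return-free word with the same product, unless all its letters are trivial. Hence $\mathcal I$ is contained in the set of incompressible elements of [Ku] together with the $|V|$ trivial states. In particular, $\mathcal I$ is finite under the hypothesis of Theorem 1.1.

From now on assume that $\Sigma$ and $\mathcal I$ are finite. Then the set
$$Y=\{\xi\cdot h:\ h\in\mathcal I,\ \xi\in\Sigma\cap\operatorname{Dom}h\}$$
is finite. It contains $\Sigma$, since the trivial states belong to $\mathcal I$. Put $M=\max\{1,|Y|\}$. Choose an integer $k\ge1$ that bounds all the finite depths of the steps $(y,F)$ with $y\in Y$ and $F\in Q$.

**Lemma 3.5.** *If an excursion of a word over $Q$ has a return-free inner word, then its height is at most $k$.*

*Proof.* The first step ends at a point $\xi\in\Sigma$. Each inner step starts at $\xi$ or at the image of $\xi$ under a prefix of the inner word. These prefixes are return-free, so each inner step starts in $Y$. Its depth is finite, and hence at most $k$. ∎

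### 3.3. Induced words

Fix a word $w=s_1\ldots s_\ell$ over $S$. A *$w$-walk* is a trajectory $x_a,\ldots,x_b$ of a subword $s_{a+1}\ldots s_b$. The *times* $a<b$ are part of the data. A *$w$-excursion* is a $w$-walk that is an excursion.

Given a $w$-walk and $n\ge n_0$, write
$$x_t=\mu_ty_t,$$
where $\mu_t$ consists of the first $n$ edges of $x_t$. Let $F_t$ be the state reached after $n$ transitions by the run of $(x_{t-1},s_t)$. We call $F_{a+1}\ldots F_b$ the *level-$n$ word* of the walk. The tails $y_a,\ldots,y_b$ form a trajectory of this word. The next lemma says that they can be replaced by any other trajectory of it.

**Lemma 3.6.** *Let $z_a,\ldots,z_b$ be any trajectory of the level-$n$ word. Then $\mu_az_a,\ldots,\mu_bz_b$ is a $w$-walk. If $(z_{t-1},F_t)$ has depth $d$, then $(\mu_{t-1}z_{t-1},s_t)$ has depth $n+d$ when $d>0$, and depth at most $n$ when $d=0$.*

*Proof.* Take the first $n$ transitions of the run of $(x_{t-1},s_t)$, and continue with the run of $(z_{t-1},F_t)$. The result is a run with input $\mu_{t-1}z_{t-1}$ and output $\mu_tz_t$. Since $n\ge n_0$, it starts at the state fixed for $s_t$ on the cylinder of $\mu_{t-1}z_{t-1}$. It is therefore the run of $(\mu_{t-1}z_{t-1},s_t)$. The claim on depths follows because a run never leaves the set of trivial states. ∎

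## 4. Main theorem

**Theorem 4.1.** *Let $G$ be described by a stationary automaton over a stationary Bratteli diagram, and suppose that $\Sigma$ and $\mathcal I$ are finite. With $M$ and $k$ as in Subsection 3.2, put*
$$\lambda=\Bigl(1+\frac1M\Bigr)^{1/k},\qquad \alpha_0=\frac{\log|E|}{\log|E|+\log\lambda}<1 .$$
*Then $\gamma_G(R)\preccurlyeq\exp(R^\alpha)$ for every $\alpha>\alpha_0$.*

By Remarks 2.3 and 3.4 and the comment after Definition 3.1, this contains Theorem 1.1.

Fix $R\ge2$ and a word $w=s_1\ldots s_\ell$ over $S$ with $1\le\ell\le R$. Implied constants below do not depend on $w$, $R$ or the level $n\ge n_0$. We keep the notation $\mu_t,y_t,F_t$ of Subsection 3.3.

**Lemma 4.2.** *Suppose that the level-$n$ word of a $w$-walk $x_a,\ldots,x_b$ is not return-free. Then there is a $w$-excursion $\varepsilon=(x'_{i-1},x'_i,\ldots,x'_j)$, with $a<i<j\le b$, such that:*

1. *the height of $\varepsilon$ lies in $(n,n+k]$;*
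2. *$x'_i$ begins with $\mu_i$;*
3. *$F_{a+1}\cdots F_i\in\mathcal I$.*

*In particular, $\varepsilon$ and $n$ determine $i$ and $\mu_i$.*

*Proof.* Choose a return subword $F_i\ldots F_j$ with $j$ minimal. Then $F_{a+1}\ldots F_{j-1}$ is return-free. Its prefix $F_{a+1}\ldots F_i$ is defined at $y_a$, which gives 3.

The word $F_i\ldots F_j$ has an excursion $z_{i-1},\ldots,z_j$ of positive height. Its inner word is return-free, so this height is at most $k$ by Lemma 3.5. Put $x'_t=\mu_tz_t$. By Lemma 3.6, applied to the walk $x_{i-1},\ldots,x_j$, these points form a $w$-excursion satisfying 1 and 2. ∎

Let $N_n$ be the number of $w$-excursions of height greater than $n$.

**Proposition 4.3.** $N_n=O(R\lambda^{-n})$.

*Proof.* A $w$-excursion is determined by its initial time and its initial point, which lies in $\Sigma$. So $N_{n_0}\le MR$. We show that
$$N_{n+k}\le M\,(N_n-N_{n+k}).\tag{1}$$

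Let $x_{a-1},x_a,\ldots,x_b,x_{b+1}$ be a $w$-excursion of height greater than $n+k$. By Lemma 3.6, its tails $y_t$ form an excursion of its level-$n$ word, of height greater than $k$. In particular $y_a\in\Sigma$. By Lemma 3.5, the inner word $F_{a+1}\ldots F_b$ is not return-free.

Apply Lemma 4.2 to $x_a,\ldots,x_b$. We obtain a $w$-excursion $\varepsilon$ of height in $(n,n+k]$, and a time $i$ with
$$y_i=y_a\cdot F_{a+1}\cdots F_i\in Y.$$

The pair $(\varepsilon,y_i)$ determines $i$ and $x_i=\mu_iy_i$. The generators are bijections, so exactly one trajectory of $w$ passes through $x_i$ at time $i$. The excursion we started from is the only one on this trajectory in which the $i$-th step is inner. Hence it is determined by $(\varepsilon,y_i)$. There are at most $(N_n-N_{n+k})M$ such pairs, which proves (1).

Inequality (1) says that $N_{n+k}\le\lambda^{-k}N_n$. Since $N_n$ is non-increasing, the proposition follows. ∎

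For $x\in\Omega$, the *level-$n$ word of $x$* is the level-$n$ word of the trajectory of $w$ starting at $x$. Call a path of length $n$ *active* if it is the beginning of some $x$ whose level-$n$ word is not return-free.

**Proposition 4.4.** *There are at most $|\mathcal I|\,N_n$ active paths of length $n$.*

*Proof.* Let $\mu$ be active, and take a point $x$ as in the definition. Lemma 4.2, applied to the trajectory of $x$, gives a $w$-excursion $\varepsilon$ of height greater than $n$ and an element $h=F_1\cdots F_i\in\mathcal I$. By Lemma 3.6,
$$(\mu z)\cdot s_1\cdots s_i=\mu_i\,(z\cdot h)\qquad\text{for all }z\in\operatorname{Dom}h .$$
The excursion $\varepsilon$ determines $i$ and $\mu_i$. The map $s_1\cdots s_i$ is injective and $\operatorname{Dom}h\neq\emptyset$, so the pair $(\varepsilon,h)$ determines $\mu$. ∎

*Proof of Theorem 4.1.* Let $g\in G$ be the product of $w$. By Propositions 4.3 and 4.4, there is a level $L=O(\log R)$, with $L\ge n_0$ and depending only on $R$, that has no active paths.

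For $x\in\Omega$, let $n(x)\le L$ be the least $n\ge n_0$ for which the level-$n$ word of $x$ is return-free. Let $h\in\mathcal I$ be the product of this word. Let $\mu$ and $\nu$ consist of the first $n(x)$ edges of $x$ and of $x\cdot g$. Then $x\in\mu\operatorname{Dom}h$, and Lemma 3.6 gives
$$(\mu z)\cdot g=\nu\,(z\cdot h)\qquad\text{for all }z\in\operatorname{Dom}h.\tag{2}$$
Let $\mathcal P_w$ be the set of the triples $(\mu,\nu,h)$ obtained from all $x\in\Omega$. The sets $\mu\operatorname{Dom}h$ cover $\Omega$, so by (2) the set $\mathcal P_w$ determines $g$.

We now bound $|\mathcal P_w|$. By (2), a triple of $\mathcal P_w$ is determined by $\mu$ and $h$. Thus there are $O(1)$ triples with $|\mu|=n_0$. If $|\mu|=n+1>n_0$, then the first $n$ edges of $\mu$ form an active path, by the minimality of $n(x)$. The number of such triples is therefore at most
$$|E|\,|\mathcal I|\,\min\bigl\{|E|^n,\ |\mathcal I|N_n\bigr\}
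=O\Bigl(|E|^{n(1-\alpha_0)}\,(R\lambda^{-n})^{\alpha_0}\Bigr)=O(R^{\alpha_0}).$$
Here we used $\min\{A,B\}\le A^{1-\alpha_0}B^{\alpha_0}$ and $|E|^{1-\alpha_0}=\lambda^{\alpha_0}$. Summing over the levels gives $|\mathcal P_w|=O(R^{\alpha_0}\log R)$.

All triples belong to the set of $(\mu,\nu,h)$ with $1\le|\mu|=|\nu|\le L$ and $h\in\mathcal I$. This set does not depend on $w$, and it has at most $L|E|^{2L}|\mathcal I|=R^{O(1)}$ elements. Counting its subsets of size $O(R^{\alpha_0}\log R)$, we get
$$\log\gamma_G(R)=O\bigl(R^{\alpha_0}\log^2R\bigr),$$
which proves the theorem. ∎

## 5. Examples

Let $|V|=1$ and $E=\{0,1\}$, and let $\omega$ be a sequence over $\{b,c,d\}$. The Grigorchuk group $G_\omega=\langle a,b,c,d\rangle$ of [Gr] acts as follows. The generator $a$ changes the first digit. A generator $h\in\{b,c,d\}$ fixes $1^\infty$. On a path beginning with $1^{j-1}0$, it changes the next digit unless $h=\omega_j$, in which case it does nothing. The set $\{1,b,c,d\}$ is a Klein four-group.

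For the sequences below, the boundary steps of the generators are exactly $(1^\infty,h)$ with $h\in\{b,c,d\}$. Return words over the generators are defined as in Definition 3.3.

### 5.1. The first Grigorchuk group

Suppose that $\omega$ begins with $dcb$. The orbital graph of $p_0=1^\infty$ is a ray $p_0,p_1,\ldots$ in which $a$ swaps $p_{2i}$ and $p_{2i+1}$. The pairs $\{p_1,p_2\}$, $\{p_3,p_4\}$, $\{p_5,p_6\}$, $\{p_7,p_8\}$ are fixed pointwise by $d,c,d,b$ respectively. Each pair is swapped by the other two letters of $\{b,c,d\}$. So, for $x,y\in\{b,c,d\}$ and $h,h'\in\{b,c\}$, the following are return words:
$$x\,aa\,y,\qquad x\,ada\,y,\qquad x\,ahacah'a\,y,\qquad x\,(ab)^7a\,y.\tag{3}$$

Split a return-free word into maximal blocks over $\{a\}$ and over $\{b,c,d\}$, and ignore a bounded number of blocks at each end. The four trajectories behind (3) show in turn that:

- the $a$-blocks have odd length;
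- the other blocks have product $b$ or $c$;
- these products all equal $b$;
- there are fewer than seven such blocks.

Hence return-free words over $\{a,b,c,d\}$ represent finitely many elements. For $\omega=(dcb)^\infty$, the generators are the nontrivial states of a stationary automaton, and Theorem 4.1 applies.

### 5.2. The letters must be the states

Erschler [Er] proved that, for every $\epsilon>0$, the growth of $G_{(dc)^\infty}$ is at least $\exp(R/\log^{2+\epsilon}R)$ for large $R$.

Take $\omega=dcb(dc)^\infty$. Then $G_\omega$ acts minimally, and it is described by a finite automaton with one boundary point. By Subsection 5.1, return-free words in its generators represent finitely many elements. But the stabilizer of $111$ has finite index and maps onto $G_{(dc)^\infty}$ by restriction. So the growth of $G_\omega$ is not dominated by any $\exp(R^\alpha)$ with $\alpha<1$.

Here the generators are not closed under taking sections. It would not be enough to ask that every state be a restriction of a generator or of the identity. Indeed, this holds for the same group on the diagram whose vertices and edges are the binary words of lengths $3$ and $4$.

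### 5.3. Return words must have an inner letter

The group $G_{(dc)^\infty}$ is generated by $a,c,d$, and these are the nontrivial states of a stationary automaton. Suppose that two consecutive boundary letters counted as a return word. Then every block over $\{c,d\}$ in a return-free word would be a single letter. The first three words of (3), which are still return words for this sequence, would bound the number of blocks. There would be finitely many incompressible elements, although by [Er] the conclusion of Theorem 1.1 fails for this group.
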